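\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,tikz}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{A short proof of convergence to the convex hull for the planar mean curvature flow with an obstacle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Misu showed that a bounded planar set moving by curvature around an obstacle converges to the convex hull of the obstacle, provided that the components of the obstacle are linked by line segments inside the initial set. His proof goes through a game-theoretic approximation of the level set equation. We prove the same theorem directly from the definition of viscosity solutions. The only analytic tool is a maximum principle along lines and shrinking circles, obtained from one explicit test function. It shows that being joined by a segment in the limit set is a transitive relation, and the theorem follows. No game, comparison theorem or Jordan curve is needed.
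\end{abstract}

{\small\textbf{\textit{Mathematics Subject Classification 2020---}} 35B40, 35D40, 53E10}

\section{Introduction}

\paragraph{Obstacle problem for the mean curvature flow equation.}
Let $O_-\subset D_0$ be bounded open subsets of $\mathbb{R}^2$. We study open sets $D_t$ that start from $D_0$ and obey
\begin{equation}\label{eq:main}
\begin{cases}
V=-\kappa \quad\text{on }\partial D_t,\\
O_-\subset D_t,
\end{cases}
\end{equation}
with $V$ the outward normal velocity and $\kappa$ the curvature. Neither $D_0$ nor the obstacle $O_-$ is required to be smooth. The motion is understood in the level set sense \cite{CGG,ES,Mercier}, so that $D_t=\{u(\cdot,t)>0\}$ and $O_-=\{\Psi_->0\}$, where
\begin{equation}\label{eq:level}
\min\{u_t+F(Du,D^2u),\ u-\Psi_-\}=0\quad\text{in }\mathbb{R}^2\times(0,\infty).
\end{equation}
Here, writing $\xi^\perp$ for the rotation of $\xi\neq0$ by a right angle,
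\[
F(\xi,X)=-\frac{\langle X\xi^\perp,\xi^\perp\rangle}{|\xi|^2}.
\]

\paragraph{Intuitive observation.}
The flow shortens $\partial D_t$, which should therefore tighten around the obstacle like a rubber band and approach the boundary of the convex hull $Co(O_-)$. Some hypothesis is necessary, because distant components of $D_0$ never interact. The main theorem of Misu \cite[Theorem 3.2]{Misu} confirms this picture whenever one can travel between any two components of $O_-$ by finitely many segments that lie in $D_0$ and have their ends in $O_-$, moving freely within each component. Our purpose is to give a short proof of that result, which is Theorem \ref{thm:main} below.

\paragraph{Asymptotic behavior.}
Let $W$ be the set of points having a neighborhood that lies in $D_t$ for all large $t$. The main task is to show $Co(O_-)\subset W$. It rests on two facts.
\begin{enumerate}
\item[1)] A segment in $D_0$ with both ends in $O_-$ lies in $W$, because lines do not move.
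\item[2)] If two sides of a triangle lie in $W$, so does the third, because shrinking circles sweep out a slightly larger triangle.
\end{enumerate}
By 2), being joined by a segment in $W$ is an equivalence relation on $W$. Its classes are open and convex. By 1) and the hypothesis, one class contains $O_-$, and hence $Co(O_-)$. Both facts, as well as the estimate of $D_t$ from outside, come from a single maximum principle (Lemma \ref{lem:mp}).

\paragraph{Literature.}
The proof in \cite{Misu} adds a stopping rule to the game of Kohn and Serfaty \cite{KS}. It shows that the value functions converge to the solution of \eqref{eq:level}, using the comparison theorem of \cite{IKK}. A winning strategy is then built from a polygonal path through the obstacle and a circular arc. This step uses a refinement of Carath\'eodory's theorem, the extraction of a simple closed curve from a self-intersecting one, and the Jordan curve theorem. Gonz\'alvez, Miranda, Rossi and Ruiz-Cases \cite{GMRR} extend the game approach to the flow by minimal curvature in any dimension, which in the plane is \eqref{eq:main}. Spadaro \cite{Spadaro} studies the long time limit of a variational scheme for the obstacle problem in connection with mean-convex hulls.

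The choice of segments and circles as barriers is taken from \cite{Misu}. Our Lemma \ref{lem:upper} and fact 1) are the continuous counterparts of Lemma 3.1 and of case 2) in the proof of Theorem 3.2 there, and shrinking circles correspond to the concentric strategies of \cite{KS,Misu}. Lemma \ref{lem:mp} is a local form of the classical avoidance principle; see \cite{Ilmanen,HW}. Its proof combines two known devices: fourth powers in test functions \cite{CGG,ES}, and restriction to a submanifold by penalization, as in \cite{HL}. Straightening a broken line one corner at a time is familiar from the Tietze--Nakajima theorem on local convexity \cite{Tietze}.

The simplification has two sources. Lemma \ref{lem:mp} replaces the game, its convergence proof and the comparison theorem. Working with the limit set $W$ reduces the geometry to one triangle, so that no path or closed curve has to be constructed.

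\paragraph{Organization.}
Section \ref{sec:pre} fixes the notion of solution and proves the maximum principle. The theorem is stated and proved in Section \ref{sec:main}. Appendix \ref{app} records an elementary fact on convex sets.

\section{Preliminary result}\label{sec:pre}

\subsection{Definitions and notations}
Let $F^*$ and $F_*$ be the upper and lower semicontinuous envelopes of $F$. Both agree with $F$ where $\xi\ne0$. The formula for $F$ and the bound $|F(\xi,X)|\le\|X\|$ give
\begin{equation}\label{eq:geom}
F(\lambda\xi,\lambda X+\mu\,\xi\otimes\xi)=\lambda F(\xi,X)\quad(\lambda\neq0,\ \mu\in\mathbb{R}),
\qquad F^*(0,0)=F_*(0,0)=0.
\end{equation}

\begin{dfn}[Viscosity solution]\label{def:vis}
Let $\Psi_-$ be a Lipschitz function on $\mathbb{R}^2$. We call $u\in C(\mathbb{R}^2\times[0,\infty))$ a \emph{solution} of \eqref{eq:level} if $u\ge\Psi_-$ and the following hold for every smooth $\phi$ and every $(y,t)$ with $t>0$.
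\begin{enumerate}
\item[(a)] If $u-\phi$ has a local minimum at $(y,t)$, then $\phi_t+F^*(D\phi,D^2\phi)\ge0$ there.
\item[(b)] If $u-\phi$ has a local maximum at $(y,t)$ and $u(y,t)>\Psi_-(y)$, then $\phi_t+F_*(D\phi,D^2\phi)\le0$ there.
\end{enumerate}
\end{dfn}

\begin{dfn}[Evolutions]\label{def:ev}
Let $u$ be a solution of \eqref{eq:level} which, on each bounded time interval, equals a negative constant outside a bounded set.
\begin{enumerate}
\item If $\{u(\cdot,0)>0\}=D_0$ and $\{\Psi_->0\}=O_-$, the sets $D_t=\{u(\cdot,t)>0\}$ form an \emph{open evolution}.
\item If $\{u(\cdot,0)\ge0\}=\overline{D_0}$ and $\{\Psi_-\ge0\}=\overline{O_-}$, the sets $E_t=\{u(\cdot,t)\ge0\}$ form a \emph{closed evolution}.
\end{enumerate}
\end{dfn}

\begin{rem}
These are Definitions 2.1 and 2.2 of \cite{Misu} without the outer obstacle, which is inactive for \eqref{eq:main} (see Remarks 2.4 and A.4 there). The evolutions exist and do not depend on the choice of $u$ and $\Psi_-$ \cite{Mercier}. We do not use this, since our argument applies to every choice.
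\end{rem}

\paragraph{Notations.}
We write $B_r(z)$ for the open disk with center $z$ and radius $r$, $l_{p,q}$ for the closed segment from $p$ to $q$, and $Co(A)$ and $\operatorname{int}A$ for the convex hull and the interior of $A$. Limits of sets are
\[
\varliminf_{t\to\infty}S_t=\bigcup_{\tau>0}\bigcap_{t>\tau}S_t,\qquad
\varlimsup_{t\to\infty}S_t=\bigcap_{\tau>0}\bigcup_{t>\tau}S_t .
\]

\subsection{Maximum principle along lines and circles}
Fix $x\in\mathbb{R}^2$ and $T\ge0$. The zero sets of the functions
\begin{align}
g(y,t)&=\langle y-x,\nu\rangle &&(\nu\neq0),\label{eq:line}\\
g(y,t)&=|y-z|^2-|x-z|^2-2(T-t) &&(z\neq x)\label{eq:circle}
\end{align}
are a stationary line and a shrinking circle, both passing through $x$ at time $T$. In both cases
\begin{equation}\label{eq:g}
g_t+F(Dg,D^2g)=0\quad\text{wherever }Dg\ne0,
\end{equation}
since the two terms are $0$ and $0$ for \eqref{eq:line}, and $2$ and $-2$ for \eqref{eq:circle}.

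\begin{lem}\label{lem:mp}
Let $u$ be a solution of \eqref{eq:level}, let $K\subset\mathbb{R}^2$ be compact, and let $x\in K$ and $0\le s\le T$. With $g$ given by \eqref{eq:line} or \eqref{eq:circle}, put
\[
\Sigma=\{(y,t)\in K\times[s,T]\mid g(y,t)=0\}.
\]
\begin{enumerate}
\item[\rm(i)] There is $(y,t)\in\Sigma$ with $u(y,t)\le u(x,T)$ such that $t=s$ or $y\in\partial K$.
\item[\rm(ii)] There is $(y,t)\in\Sigma$ with $u(y,t)\ge u(x,T)$ such that $t=s$, $y\in\partial K$ or $u(y,t)=\Psi_-(y)$.
\end{enumerate}
\end{lem}

\begin{proof}
For $n\ge1$ set
\[
\phi_n(y,t)=n\,g(y,t)^4+\frac1n\,e^{n(t-T)} .
\]
For $\phi=\pm\phi_n$ and $\lambda=\pm4ng^3$ we have
\[
\phi_t=\lambda g_t\pm e^{n(t-T)},\qquad D\phi=\lambda Dg,\qquad D^2\phi=\lambda D^2g\pm12ng^2\,Dg\otimes Dg .
\]
Hence, at every point where $Dg\neq0$,
\begin{equation}\label{eq:test}
\phi_t+F^*(D\phi,D^2\phi)=\phi_t+F_*(D\phi,D^2\phi)=\pm e^{n(t-T)} .
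\end{equation}
This follows from \eqref{eq:g} and the first part of \eqref{eq:geom} if $g\ne0$, and from the second part of \eqref{eq:geom} if $g=0$.

(i) Let $(y_n,t_n)$ minimize $u+\phi_n$ over the compact set $Q=K\times[s,T+1]$. Passing to a subsequence, we may assume $(y_n,t_n)\to(y,t)\in Q$. Since $g(x,T)=0$,
\[
u(y_n,t_n)+\phi_n(y_n,t_n)\le u(x,T)+\frac1n .
\]
As $\phi_n\ge0$, this gives $u(y,t)\le u(x,T)$. As $u$ is bounded on $Q$, it also shows that both terms of $\phi_n(y_n,t_n)$ stay bounded, which forces $g(y,t)=0$ and $t\le T$. Thus $(y,t)\in\Sigma$. In particular $Dg(y,t)\ne0$, because in case \eqref{eq:circle} we have $|y-z|\ge|x-z|>0$.

Suppose that $t>s$ and $y\notin\partial K$. For large $n$, the point $(y_n,t_n)$ is then interior to $Q$ and $Dg(y_n,t_n)\ne0$. Definition \ref{def:vis}(a) with $\phi=-\phi_n$ contradicts \eqref{eq:test}.

(ii) Let $(y_n,t_n)$ maximize $u-\phi_n$ over $Q$. In the same way, a subsequence converges to some $(y,t)\in\Sigma$ with $u(y,t)\ge u(x,T)$. Suppose that none of the three alternatives holds. For large $n$, the point $(y_n,t_n)$ is then interior to $Q$, $Dg(y_n,t_n)\ne0$ and $u(y_n,t_n)>\Psi_-(y_n)$. Definition \ref{def:vis}(b) with $\phi=\phi_n$ contradicts \eqref{eq:test}.
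\end{proof}

\section{Asymptotic behavior of solutions}\label{sec:main}
We treat the two evolutions together. Let $\{S_t\}$ be either $\{D_t\}$ or $\{E_t\}$, and let $u$ and $\Psi_-$ be the functions that define it. In both cases $D_0\subset S_0$ and $O_-\subset S_t$ for all $t\ge0$. Moreover, for any points $y,y'$ and times $t,t'$,
\begin{equation}\label{eq:up}
y\in S_t\ \text{ and }\ u(y,t)\le u(y',t')\quad\Longrightarrow\quad y'\in S_{t'} .
\end{equation}
The estimate from outside needs no hypothesis on the obstacle.

\begin{lem}\label{lem:upper}
$\displaystyle\varlimsup_{t\to\infty}S_t\subset\overline{Co(O_-)}$.
\end{lem}

\begin{proof}
Let $x\notin\overline{Co(O_-)}$. By Lemma \ref{lem:disk}, some closed disk $\overline{B_\rho(z)}$ contains $\overline{O_-}$ but not $x$. Choose $R$ with $S_0\subset B_R(z)$. We show that $x\notin S_T$ for every $T\ge R^2/2$.

Suppose that $x\in S_T$. By Definition \ref{def:ev}, there is a closed disk $K$ whose interior contains $S_t$ for all $t\in[0,T]$. Lemma \ref{lem:mp}(ii) for the circle \eqref{eq:circle} and $s=0$, together with \eqref{eq:up}, gives $t\in[0,T]$ and $y\in S_t$ with
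\[
|y-z|^2=|x-z|^2+2(T-t),
\]
for which one of three alternatives holds. The alternative $y\in\partial K$ is excluded by the choice of $K$. If $t=0$, then $|y-z|\ge R$, contrary to $y\in S_0$. If $u(y,t)=\Psi_-(y)$, then $y\in S_t$ implies $y\in\overline{O_-}$, contrary to $|y-z|\ge|x-z|>\rho$.
\end{proof}

Following \cite{Misu}, let $G$ be the graph whose vertices are the connected components of $O_-$, two components $O$ and $P$ being adjacent when $l_{p,q}\subset D_0$ for some $p\in O$ and $q\in P$. There may be infinitely many vertices. The graph is \emph{connected} if any two vertices are joined by a finite chain of adjacent ones.

\begin{thm}[{\cite[Theorem 3.2]{Misu}}]\label{thm:main}
Let $O_-\subset D_0$ be bounded open subsets of $\mathbb{R}^2$ for which $G$ is connected. Then
\[
Co(O_-)\subset\varliminf_{t\to\infty}D_t\subset\varlimsup_{t\to\infty}D_t\subset\overline{Co(O_-)}
\]
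and
\[
Co(O_-)\subset\varliminf_{t\to\infty}E_t\subset\varlimsup_{t\to\infty}E_t\subset\overline{Co(O_-)} .
\]
\end{thm}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.25]
\fill[gray!15] (-2.4,0)--(0,2.4)--(2.4,0)--cycle;
\draw (-2.4,0)--(2.4,0);
\draw[very thick] (-2.4,0)--(0,2.4)--(2.4,0);
\draw (-1.6,0.8)--(1.6,0.8);
\foreach \rr in {6.8,7.4,8.0}
  {\draw[dashed] (0,-6) ++(69:\rr) arc (69:111:\rr);}
\fill (0,2.4) circle (1.3pt) node[above] {$q$};
\fill (-1.6,0.8) circle (1.3pt) node[left=2pt] {$p$};
\fill (1.6,0.8) circle (1.3pt) node[right=2pt] {$r$};
\fill (-2.4,0) circle (1.3pt) node[below] {$p'$};
\fill (2.4,0) circle (1.3pt) node[below] {$r'$};
\fill (0,0.8) circle (1.3pt) node[below] {$x$};
\end{tikzpicture}
\caption{Step 2). Backward in time, the circle through $x$ expands. It meets the boundary of the triangle only on the bold sides.}
\label{fig}
\end{figure}

\begin{proof}
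Put
\[
W=\bigcup_{\tau>0}\operatorname{int}\bigcap_{t\ge\tau}S_t .
\]
This is an increasing union of open sets. Hence $W$ is open, and each compact subset of $W$ lies in $S_t$ for all large $t$. Clearly $O_-\subset W\subset\varliminf_{t\to\infty}S_t$. In view of Lemma \ref{lem:upper}, it remains to prove $Co(O_-)\subset W$.

\medskip
\textbf{1)} \emph{If $p,q\in O_-$ and $l_{p,q}\subset D_0$, then $l_{p,q}\subset W$.}

We may assume $p\ne q$. Let $x\in l_{p,q}$ and $T\ge0$. Apply Lemma \ref{lem:mp}(i) to the line through $p$ and $q$, with $s=0$ and with $K$ the closed disk having $l_{p,q}$ as a diameter. Then $\Sigma=l_{p,q}\times[0,T]$. The resulting point $(y,t)$ has either $t=0$ and $y\in D_0$, or $y\in\{p,q\}\subset O_-$. In both cases $y\in S_t$, so $x\in S_T$ by \eqref{eq:up}.

Since $O_-$ and $D_0$ are open, the same holds for all sufficiently small translates of $l_{p,q}$. A fixed neighborhood of $l_{p,q}$ therefore lies in every $S_T$.

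\medskip
\textbf{2)} \emph{If $l_{p,q}\subset W$ and $l_{q,r}\subset W$, then $l_{p,r}\subset W$.}

If $p,q,r$ are collinear, then $l_{p,r}\subset l_{p,q}\cup l_{q,r}$ and we are done. Otherwise, since $W$ is open, we can prolong the two segments beyond $p$ and $r$ to points $p'$ and $r'$ such that
\[
\Lambda:=l_{p',q}\cup l_{q,r'}\subset W .
\]
Choose $s\ge 0$ with $\Lambda\subset S_t$ for all $t\ge s$. Let $K$ be the closed triangle with vertices $p',q,r'$ (Figure \ref{fig}). Since $l_{p,r}\setminus\{p,r\}\subset\operatorname{int}K$, it is enough to show $\operatorname{int}K\subset W$.

Let $x_0\in\operatorname{int}K$. By Lemma \ref{lem:disk}, some closed disk $\overline{B_\rho(z)}$ contains $l_{p',r'}$ but not $x_0$. Choose $R$ with $K\subset B_R(z)$. Let $x\in K\setminus\overline{B_\rho(z)}$ and $T\ge s+R^2/2$. Lemma \ref{lem:mp}(i) for the circle \eqref{eq:circle} gives $(y,t)\in K\times[s,T]$ with
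\[
u(y,t)\le u(x,T),\qquad |y-z|^2=|x-z|^2+2(T-t),
\]
such that $t=s$ or $y\in\partial K$. Since $|y-z|<R$, we have $t\ne s$, so $y\in\partial K=\Lambda\cup l_{p',r'}$. Since $|y-z|\ge|x-z|>\rho$, we have $y\notin l_{p',r'}$. Hence $y\in\Lambda\subset S_t$, and $x\in S_T$ by \eqref{eq:up}. The neighborhood $K\setminus\overline{B_\rho(z)}$ of $x_0$ thus lies in $S_T$ for all $T\ge s+R^2/2$, so $x_0\in W$.

\medskip
\textbf{3)} \emph{Conclusion.}

For $p,q\in W$ write $p\sim q$ if $l_{p,q}\subset W$. By 2), this is an equivalence relation on $W$. Each class is open, because $p$ is equivalent to every point of a disk $B_\delta(p)\subset W$. Each class is convex, because $p\sim q$ implies $p\sim x$ for all $x\in l_{p,q}$.

As the classes are open and disjoint, each connected component of $O_-$ lies in a single class. By 1), adjacent components lie in the same class. Since $G$ is connected, one class contains all of $O_-$. Being convex, it contains $Co(O_-)$, and so $Co(O_-)\subset W$.
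\end{proof}

\begin{rem}
The inclusion $Co(O_-)\subset W$ also shows that each compact subset of $Co(O_-)$ lies in $D_t$ for all large $t$. The connectedness of $G$ enters only in the last paragraph of the proof. Without it the classes are still open and convex, so every connected component of $W$ is convex.
\end{rem}

\appendix
\section{Set theory}\label{app}

\begin{lem}\label{lem:disk}
If $C\subset\mathbb{R}^2$ is compact and convex and $x\notin C$, then some closed disk contains $C$ but not $x$.
\end{lem}

\begin{proof}
A line strictly separates $x$ from $C$, so there is $\nu\ne0$ with $\langle y-x,\nu\rangle\ge1$ for all $y\in C$. Let $z=x+\lambda\nu$. If $\lambda>0$ is large, then
\[
|y-z|^2-|x-z|^2=|y-x|^2-2\lambda\langle y-x,\nu\rangle\le-1\qquad\text{for all }y\in C .
\]
The disk $\overline{B_\rho(z)}$ with $\rho$ slightly smaller than $|x-z|$ has the required properties.
\end{proof}

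\begin{thebibliography}{99}
\bibitem{CGG} Y.-G. Chen, Y. Giga and S. Goto, Uniqueness and existence of viscosity solutions of generalized mean curvature flow equations, \emph{J. Differential Geom.} 33 (1991), 749--786.

\bibitem{ES} L. C. Evans and J. Spruck, Motion of level sets by mean curvature. I, \emph{J. Differential Geom.} 33 (1991), 635--681.

\bibitem{GMRR} I. Gonz\'alvez, A. Miranda, J. D. Rossi and J. Ruiz-Cases, Finding the convex hull of a set using the flow by minimal curvature with an obstacle. A game theoretical approach, arXiv:2409.06855.

\bibitem{HL} F. R. Harvey and H. B. Lawson, Jr., The restriction theorem for fully nonlinear subequations, \emph{Ann. Inst. Fourier} 64 (2014), 217--265.

\bibitem{HW} O. Hershkovits and B. White, Avoidance for set-theoretic solutions of mean-curvature-type flows, arXiv:1809.03026.

\bibitem{Ilmanen} T. Ilmanen, The level-set flow on a manifold, \emph{Proc. Sympos. Pure Math.} 54, Part 1 (1993), 193--204.

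\bibitem{IKK} K. Ishii, H. Kamata and S. Koike, Remarks on viscosity solutions for mean curvature flow with obstacles, in \emph{Mathematics for Nonlinear Phenomena: Analysis and Computation}, Springer, 2017, 83--103.

\bibitem{KS} R. V. Kohn and S. Serfaty, A deterministic-control-based approach to motion by curvature, \emph{Comm. Pure Appl. Math.} 59 (2006), 344--407.

\bibitem{Mercier} G. Mercier, Mean curvature flow with obstacles: a viscosity approach, arXiv:1409.7657.

\bibitem{Misu} K. Misu, A game-theoretic approach to the asymptotic behavior of solutions to an obstacle problem for the mean curvature flow equation, arXiv:2403.00358.

\bibitem{Spadaro} E. Spadaro, Mean-convex sets and minimal barriers, arXiv:1112.4288.

\bibitem{Tietze} H. Tietze, \"Uber Konvexheit im kleinen und im gro\ss en und \"uber gewisse den Punkten einer Menge zugeordnete Dimensionszahlen, \emph{Math. Z.} 28 (1928), 697--707.
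\end{thebibliography}
\end{document}
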